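\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\bs}{\bm{s}}
\newcommand{\bt}{\bm{t}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}
\title{On Deterministic Multi-Unit Auctions with Interdependent Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the sale of $m$ identical units to unit-demand bidders whose values depend on one another's private signals. When valuations are submodular over signals, randomized truthful auctions obtain a constant fraction of the optimal welfare. For a single unit, no deterministic truthful auction obtains any positive fraction, and the known deterministic constant-factor guarantees assume some form of single crossing. We show that the single unit is the only exception. For every $m\ge2$, we give a deterministic, prior-free, ex post truthful auction whose approximation factor is an absolute constant: $16$ for two units, $24$ for three units, and at most $11$ for four or more. The auctions need no single-crossing condition, use polynomially many value queries, and work for all valuations that are subadditive over signals. We then classify downward-closed feasibility constraints. A finite deterministic factor is possible if and only if every two bidders can be served together. In that case the worst-case factor is $\Theta(r)$, where $r$ is the size of the largest feasible set.
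\end{abstract}

\section{Introduction}

When a government sells several operating licenses, each firm holds private information about demand, and that information matters to its rivals as well. The interdependent values model of \citet{MW82} describes such markets. Each bidder observes a signal, and her value is a known function of all the signals.

The difficulty in this model is that a bidder's good news may help her rivals more than it helps her. Reporting it can then cost her the license, and no payment rule makes the efficient allocation truthful. The classical remedy is to assume \emph{single crossing}, which says that each signal matters most to its owner. \citet{EFFGK24} replaced this assumption by diminishing returns to information, called \emph{submodularity over signals} (SOS). They showed that a randomized auction then obtains a quarter of the optimal welfare. That auction disqualifies a random half of the bidders and uses their reports to evaluate the others.

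A seller who runs an auction once may be unwilling to disqualify the best bidder by a coin toss, or to accept a guarantee that holds only on average. It is therefore natural to ask when randomization is needed. The known answers under SOS are negative. With one unit, no deterministic truthful auction has a finite approximation factor \citep{EFFG18,EFFGK24}. Under general downward-closed constraints, deterministic auctions can lose a factor of $n-1$ with $n$ bidders, even with single crossing \citep{EFFGK24}. For identical units, the best deterministic factor that we know of is the factor $c$ of \citet{F26}. Here $c$ measures how badly single crossing fails, and it may be infinite for SOS valuations.

These results leave open the most common multi-winner setting: does the sale of $m\ge2$ identical units admit a deterministic constant-factor auction? In this paper, we prove that it does.

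\subsection{Our model and main results}

We consider public valuation functions and private one-dimensional signals. We assume that valuations are nondecreasing and subadditive over signals, which is weaker than SOS. All guarantees hold at every signal profile. They do not depend on the number of bidders or on the number of signal levels.

\paragraph*{Two units suffice:} Our main result, Theorem~\ref{thm:two}, is a deterministic truthful auction with at most two winners, one of whom has at least $1/8$ of the highest value. It gives a factor of $16$ for two units and $24$ for three.

The auction has two modes. If one signal accounts for much of the value in the market, it serves the owner of that signal and a bidder who benefits greatly from it. Otherwise, it scans the bidders once in each direction. The main work is to switch between the modes without making any bidder lose by raising her report. The obstacle is that a higher report can change who benefits most from it. We overcome this by updating the beneficiary only when the strength of the signal crosses a point of a geometric grid.

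\paragraph*{More units:} For $m\ge4$, the scans alone suffice. Theorem~\ref{thm:many} gives the factor $1+4m/\lfloor m/2\rfloor\le11$. Under SOS, it gives a factor that tends to $5$ as $m$ grows. Some constant loss is unavoidable for subadditive valuations: for every $m$, even randomized auctions lose a factor of $2$ (Proposition~\ref{prop:lower}). We do not determine the optimal constants.

\paragraph*{When randomization is necessary:} Theorem~\ref{thm:general} treats arbitrary downward-closed constraints. It shows that the known two-bidder example is the only obstruction to a finite deterministic factor. When this obstruction is absent, the worst-case factor lies between $r$ and $8r$, where $r$ is the largest number of bidders that can be served.

\subsection{Related literature}

Efficient auctions under single-crossing conditions were designed by \citet{DM00} and, for multiple units, by \citet{PR02}. \citet{RT16} characterize the ex post truthful mechanisms, and we use their characterization. \citet{EFFG18} introduce $c$-single crossing and give a deterministic factor of $c(n-1)$ for one unit. \citet{F26} improves this to $c$ under SOS and extends the bound to matroids. Our guarantees need no finite $c$, and they improve on this bound for every $m\ge2$ once $c>24$. \citet{LMX26} study the complexity of computing the best mechanism for a given instance.

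The constant-factor mechanisms known under SOS alone are randomized. For one unit, the factor $4$ of \citet{EFFGK24} was improved to $3.315$ by \citet{LSZ22} and to $3$ by \citet{F26}. \citet{AT21} obtain the factor $2$ for binary signals. \citet{EGZ22} and \citet{EFMM24} allow the valuation functions themselves to be private.

Closest to our work is the randomized single-unit auction of \citet{F26}, from which we take two ideas. The first is to score each signal by the value that it creates on its own and to record a \emph{nominee} who receives that value. The second is to scan the bidders, testing each one's value on the signals seen so far against a threshold computed without her own signal. The activity test, the grid that fixes the nominees, and the switching argument of Section~\ref{sec:two} are new.

Finally, our paper relates to impartial selection. \citet{BFK17} show that selecting up to two agents circumvents a deterministic impossibility for unweighted nominations. Their mechanism runs through a fixed order in both directions, and we borrow this device. \citet{CGS23} study deterministic selection with weighted nominations and obtain guarantees that depend on the fraction of agents selected.

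Section~\ref{sec:model} presents the model, and Section~\ref{sec:prelim} introduces the scans. Section~\ref{sec:two} treats two units and Section~\ref{sec:many} treats more. Section~\ref{sec:general} considers general constraints, and Section~\ref{sec:conclusion} concludes. The proofs are in the appendix.

\section{Model}\label{sec:model}

A seller has $m$ identical units and faces a set $N=\{1,\dots,n\}$ of bidders, each of whom wants one unit. Bidder $i$ privately observes a signal $s_i$ in a finite, totally ordered set $S_i$, whose least element we denote by $0$. Her value at the profile $\bs=(s_1,\dots,s_n)$ is $v_i(\bs)\ge0$. The functions $v_i$ are public.

For $A\subseteq N$, let $\bs^A$ be the profile that agrees with $\bs$ on $A$ and is $0$ elsewhere. We abbreviate $\bs^{N\setminus\{i\}}$ to $\bs^{-i}$. Throughout the paper, we assume the following.

\begin{assumption}\label{ass}
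Each $v_i$ is nondecreasing in every signal and subadditive over signals:
\[
v_i(\bs^{A\cup B})\le v_i(\bs^A)+v_i(\bs^B)\qquad\text{for all $\bs$ and all }A,B\subseteq N.
\]
\end{assumption}

A valuation is SOS if the gain from raising one signal weakly decreases when the other signals rise. In that case $A\mapsto v_i(\bs^A)$ is a nonnegative submodular set function, so every nondecreasing SOS valuation satisfies Assumption~\ref{ass}. Examples include nonnegative weighted sums of signals and maxima of signals. We make no assumption that compares the effects of one signal on different bidders.

\subsection{Utility functions}

A deterministic mechanism maps the reported signals to a feasible set of winners and to payments. Until Section~\ref{sec:general}, a set is feasible if it has at most $m$ members. A winner's utility is her value at the true profile minus her payment. A loser's utility is minus her payment.

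The mechanism is \emph{truthful} if it is ex post incentive compatible and individually rational. That is, at every profile, when the others report truthfully, a truthful report maximizes a bidder's utility and makes it nonnegative. For a randomized mechanism, we require this of expected utilities.

The welfare of an outcome is the sum of the winners' values. We write
\[
\OPT_m(\bs)=\max_{T\subseteq N,\ |T|\le m}\ \sum_{i\in T}v_i(\bs)
\qquad\text{and}\qquad
V(\bs)=\OPT_1(\bs)=\max_{i\in N} v_i(\bs).
\]
A mechanism has \emph{approximation factor} $\rho$ if its welfare is at least $\OPT_m(\bs)/\rho$ at every profile $\bs$.

\subsection{Optimal Welfare Properties}

We use two elementary properties of the benchmark.

\begin{lemma}[subadditivity]\label{lem:subadd}
For every $m\ge1$, the function $\OPT_m$ is nondecreasing and subadditive over signals.
\end{lemma}

\begin{lemma}[removing one signal]\label{lem:remove}
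For every $m\ge1$, every profile $\bs$, and every set $B$ of $k\ge2$ bidders,
\[
\sum_{i\in B}\OPT_m(\bs^{-i})\ge\frac k2\,\OPT_m(\bs).
\]
If the valuations are SOS, then $k/2$ can be replaced by $k-1$.
\end{lemma}

The SOS part of Lemma~\ref{lem:remove} is the self-bounding property used by \citet{EGZ22} and \citet{LSZ22}. The lemma says nothing about a single bidder, since removing one signal can destroy all the value in the market. This is why small supplies are the hard case.

\section{Preliminary Truthfulness Characterization}\label{sec:prelim}

An allocation rule is \emph{monotone} if a winner still wins after raising her own signal, with the other signals fixed. The following standard fact \citep{RT16} lets us ignore payments from now on.

\begin{lemma}\label{lem:truth}
A deterministic monotone rule is truthful if losers pay nothing and each winner pays her value at her lowest winning report, with the other reports fixed. Conversely, in any truthful mechanism, raising a bidder's signal cannot lower her probability of winning if it strictly raises her value.
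\end{lemma}

Both of our auctions use the following rule.

\begin{definition}[Two-way scan]\label{def:scan}
Fix a capacity $k\ge1$ and a nondecreasing function $\tau$ of the profile. Bidder $i$ \emph{qualifies forward} if
\[
v_i(\bs^{\{1,\dots,i\}})\ge\tau(\bs^{-i}),
\]
and she \emph{qualifies backward} if
\[
v_i(\bs^{\{i,\dots,n\}})\ge\tau(\bs^{-i}).
\]
The forward scan selects the $k$ lowest-indexed bidders who qualify forward. The backward scan selects the $k$ highest-indexed bidders who qualify backward. A scan with fewer than $k$ qualified bidders selects all of them. A bidder wins if at least one scan selects her.
\end{definition}

\begin{proposition}\label{prop:scan}
The two-way scan is monotone and has at most $2k$ winners. Every winner $i$ satisfies $v_i(\bs)\ge\tau(\bs^{-i})$. Every bidder with $v_i(\bs)\ge2\tau(\bs)$ qualifies in at least one direction.
\end{proposition}

The reason for monotonicity is that a bidder's signal enters the tests of those scanned before her only through their thresholds. A higher report can therefore only clear her way.

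\section{Auctions with $m=2$ Units}\label{sec:two}

With two units, each scan has capacity one, and the scans alone do not suffice. To see this, suppose that $v_1=1$ and $v_2=Hs_1$, where $s_1\in\{0,1\}$ and $H$ is large, and let $\tau=V/2$. At $s_1=1$, bidder $1$ is selected by both scans, and bidder $2$ is not served. We must therefore treat strong signals separately.

\paragraph*{Strengths and nominees:} For each bidder $k$, let
\[
p_k=V(\bs^{\{k\}})
\]
be the highest value when only her signal is kept. Her \emph{strength} $q_k$ is $p_k$ rounded down to an integer power of $3/2$, with $q_k=0$ if $p_k=0$. The strength is a nondecreasing function of $s_k$ alone.

Let $t_k$ be the lowest signal in $S_k$ that has the same strength as $s_k$. The \emph{nominee} $f(k)$ is the bidder with the highest value at the profile where $k$ has signal $t_k$ and all other signals are $0$. Ties go to the lowest index, and $f(k)=k$ is allowed. The nominee depends only on $s_k$, and it changes only when $q_k$ changes. Since $t_k\le s_k$, we have
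\begin{equation}\label{eq:round}
v_{f(k)}(\bs)\ge q_k\qquad\text{and}\qquad p_k\le\tfrac32\,q_k.
\end{equation}

\paragraph*{Active bidders:} The \emph{residual} of bidder $k$ is the highest value after her signal and her nominee's signal are removed:
\[
R_k=V\big(\bs^{N\setminus\{k,f(k)\}}\big).
\]
Bidder $k$ is \emph{active} if $R_k\le\frac92\,q_k$. If some bidder is active, the \emph{leader} is the active bidder of greatest strength, with ties going to the lowest index.

\begin{definition}[Two-winner auction]\label{def:two}
If some bidder is active, the winners are the leader and her nominee. Otherwise, the winners are those of the two-way scan with capacity $1$ and $\tau=V/2$. Payments are as in Lemma~\ref{lem:truth}.
\end{definition}

The residual omits the nominee's signal so that she cannot deactivate the leader by raising her report. This omission could hide a great deal of value. The next lemma shows that it does not.

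\begin{lemma}\label{lem:leader}
If $k$ is the leader at $\bs$, then
\[
V(\bs^{-k})\le\tfrac{13}{2}\,q_k\qquad\text{and}\qquad V(\bs)\le 8\,q_k.
\]
\end{lemma}

Intuitively, a nominee with a much stronger signal would be active herself and would have taken the lead. The second inequality gives the welfare guarantee. The first one protects the leader when her nominee changes. At such a change, her strength grows by a factor of at least $3/2$. Since $\frac92\cdot\frac32>\frac{13}2$, she remains active whoever the new nominee is.

\begin{proposition}\label{prop:mono}
The allocation rule of the two-winner auction is monotone.
\end{proposition}

When no bidder is active, removing any one signal leaves most of the highest value intact. The thresholds of the scan are then high, and anyone it selects is a good winner. Combining the two modes gives our main result.

\begin{theorem}\label{thm:two}
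Suppose Assumption~\ref{ass} holds. The two-winner auction is deterministic and truthful, and it has at most two winners. At every profile $\bs$, some winner has value at least $V(\bs)/8$. In particular, its approximation factor for $m=2$ is at most $16$. The winners and payments can be computed with a number of value queries polynomial in $n$ and $\log\max_i|S_i|$.
\end{theorem}

\subsection{Insights from the case with $m=2$}

A bidder who wins at a low signal must keep winning when her signal rises, even if it makes a rival far more valuable. With one unit, this obligation can use up the entire supply. One might expect two such obligations to defeat two units. Theorem~\ref{thm:two} shows that, under subadditivity, the seller can always arrange to keep one unit for a valuable bidder.

The theorem also shows how little randomness a single-unit seller needs. She can run the two-winner rule and give the unit to each of its winners with probability $1/2$, at the same price. This halves all expected utilities, so the auction remains truthful. One fair coin toss thus yields a factor of $16$, whereas no finite factor is possible without randomness.

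\section{Auctions with $m>2$ Units}\label{sec:many}

With three units, we use the two-winner auction again. With four or more, each scan has room for at least two bidders. By Lemma~\ref{lem:remove}, their thresholds cannot both be low, so no leader is needed.

\begin{theorem}\label{thm:many}
Suppose Assumption~\ref{ass} holds. There is a deterministic truthful auction, using polynomially many value queries, with the following approximation factor:
\begin{itemize}
\item $24$, if $m=3$;
\item $1+\dfrac{4m}{\lfloor m/2\rfloor}\le11$, if $m\ge4$;
\item $1+\dfrac{2m}{\lfloor m/2\rfloor-1}=5+O(1/m)$, if $m\ge4$ and the valuations are SOS.
\end{itemize}
\end{theorem}

For $m\ge4$, the proof follows the familiar argument for posted prices. Either some scan sells out, and its thresholds add up to a constant fraction of the optimum, or every bidder of high value is served.

The next result shows that the factor cannot approach one under Assumption~\ref{ass}, however large the supply. It adapts an example of \citet{EFFG18}.

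\begin{proposition}\label{prop:lower}
For every $m\ge1$ and $\rho<2$, there is an instance satisfying Assumption~\ref{ass} on which no truthful mechanism, deterministic or randomized, has approximation factor $\rho$.
\end{proposition}

\section{General Feasibility Constraints}\label{sec:general}

We now let the feasible sets of winners form a downward-closed family $\mathcal F$, and we take the best feasible set as the benchmark. Bidders who can never be served may be treated as fixed parameters, so we assume that every singleton is feasible. The \emph{rank} of $\mathcal F$ is the size of its largest member.

\begin{theorem}\label{thm:general}
Let $\mathcal F$ be a downward-closed family of rank $r$ that contains every singleton.
\begin{itemize}
\item If some pair of bidders is infeasible, then deterministic truthful mechanisms cannot guarantee any finite factor, even for valuations that are affine in the signals.
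\item If every pair is feasible, then the two-winner auction has factor at most $8r$ for all valuations satisfying Assumption~\ref{ass}.
\end{itemize}
Moreover, for every $r\ge2$, there is a family of rank $r$ containing every pair for which deterministic truthful mechanisms cannot guarantee a factor below $r$, even for affine valuations.
\end{theorem}

The negative statements are small modifications of the examples of \citet{EFFG18,EFFGK24}. The positive statement is new, and it shows that those examples capture the worst case up to a constant. For matroids, the theorem says that a finite deterministic factor is possible exactly when there are no parallel elements.

Some constraints of large rank still allow a constant factor.

\begin{corollary}\label{cor:markets}
Suppose the bidders are partitioned into markets, each with its own supply of at least two units. Values may depend on the signals in all markets. Under Assumption~\ref{ass}, there is a deterministic truthful mechanism with factor at most $24$.
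\end{corollary}

\section{Conclusion}\label{sec:conclusion}

We have shown that constant-factor auctions of identical units need neither randomization nor single crossing once there are two units to sell. Subadditivity over signals is enough. We have also identified exactly which downward-closed constraints allow a finite deterministic factor.

Several questions remain. Our constants are unlikely to be optimal, and we do not know whether the deterministic factor under SOS tends to one as $m$ grows. For matroids without parallel elements, our bound is linear in the rank, and a constant may be possible. Finally, our auctions evaluate the valuation functions at profiles that were not reported, so private valuation functions would require further ideas.

\appendix
\section{Missing Proofs}

\subsection*{Proof of Lemma~\ref{lem:subadd}}
A maximum of sums of nondecreasing functions is nondecreasing. For subadditivity, let $T$ be an optimal set at $\bs^{A\cup B}$. Then
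\[
\OPT_m(\bs^{A\cup B})\le\sum_{i\in T}v_i(\bs^A)+\sum_{i\in T}v_i(\bs^B)\le\OPT_m(\bs^A)+\OPT_m(\bs^B).\qquad\blacksquare
\]

\subsection*{Proof of Lemma~\ref{lem:remove}}
For distinct $i,j\in B$, the sets $N\setminus\{i\}$ and $N\setminus\{j\}$ cover $N$. Lemma~\ref{lem:subadd} therefore gives
\[
\OPT_m(\bs^{-i})+\OPT_m(\bs^{-j})\ge\OPT_m(\bs).
\]
Summing over the $\binom k2$ pairs and dividing by $k-1$ proves the first claim.

Now suppose the valuations are SOS. Let $T$ be optimal at $\bs$ and put $F(A)=\sum_{j\in T}v_j(\bs^A)$. This set function is nonnegative and submodular. Removing the members of $B$ one at a time gives
\[
\sum_{i\in B}\big(F(N)-F(N\setminus\{i\})\big)\le F(N)-F(N\setminus B)\le F(N).
\]
The second claim follows because $F(N)=\OPT_m(\bs)$ and $F(N\setminus\{i\})\le\OPT_m(\bs^{-i})$. $\blacksquare$

\subsection*{Proof of Lemma~\ref{lem:truth}}
Fix a bidder $i$ and the true reports of the others. If no report wins, her utility is always zero. Otherwise, let $t$ be her lowest winning report. She wins exactly when she reports at least $t$, and she then pays her value at $t$. If $s_i\ge t$, winning gives nonnegative utility and the true report wins. If $s_i<t$, winning gives nonpositive utility and the true report loses. Thus the mechanism is truthful.

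For the converse, consider two signals of bidder $i$ with values $v<v'$ and winning probabilities $x$ and $x'$. Adding the two incentive constraints cancels the payments and gives $(v'-v)(x'-x)\ge0$. $\blacksquare$

\subsection*{Proof of Proposition~\ref{prop:scan}}
Suppose the forward scan selects $i$, and raise $s_i$. Her threshold $\tau(\bs^{-i})$ is unchanged and $v_i(\bs^{\{1,\dots,i\}})$ does not fall, so she still qualifies. For $j<i$, the value $v_j(\bs^{\{1,\dots,j\}})$ is unchanged and $\tau(\bs^{-j})$ does not fall. Hence no new bidder qualifies before $i$, and she is still selected. The backward scan is symmetric, so the rule is monotone.

Each scan selects at most $k$ bidders. A winner's true value is at least the value used in her test, and hence at least $\tau(\bs^{-i})$.

Finally, if $v_i(\bs)\ge2\tau(\bs)$, then subadditivity gives
\[
v_i(\bs^{\{1,\dots,i\}})+v_i(\bs^{\{i,\dots,n\}})\ge v_i(\bs)\ge2\tau(\bs^{-i}).
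\]
So $i$ passes at least one of the two tests. $\blacksquare$

\subsection*{Proof of Lemma~\ref{lem:leader}}
Write $q=q_k$ and $f=f(k)$. We have $R_k\le\frac92q$ because $k$ is active, and $p_k\le\frac32q$ by \eqref{eq:round}. We repeatedly use the monotonicity and subadditivity of $V$ from Lemma~\ref{lem:subadd}.

If $f=k$, then $V(\bs^{-k})=R_k\le\frac92q$ and $V(\bs)\le R_k+p_k\le6q$, as required.

Suppose that $f\ne k$. Then
\begin{equation}\label{eq:minusf}
V(\bs^{-f})\le V\big(\bs^{N\setminus\{k,f\}}\big)+V(\bs^{\{k\}})=R_k+p_k\le6q.
\end{equation}
We claim that $q_f\le\frac43q$. If $f$ is active, then $q_f\le q$ because $k$ is the leader. If $f$ is not active, then
\[
\tfrac92\,q_f<R_f\le V(\bs^{-f})\le6q.
\]
The middle inequality holds because the profile defining $R_f$ omits $s_f$, and the last one is \eqref{eq:minusf}. This proves the claim, and \eqref{eq:round} now gives $p_f\le2q$. Therefore
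\[
V(\bs^{-k})\le R_k+p_f\le\tfrac{13}2\,q
\qquad\text{and}\qquad
V(\bs)\le V(\bs^{-f})+p_f\le8q.\qquad\blacksquare
\]

\subsection*{Proof of Proposition~\ref{prop:mono}}
Suppose that $i$ wins at $\bs$, and let $\bt$ be obtained from $\bs$ by raising her signal. We mark quantities evaluated at $\bt$ with a prime.

For $k\ne i$, the strength and nominee of $k$ are the same at both profiles. Hence $R'_k\ge R_k$, with equality if $f(k)=i$. This gives two facts:
\begin{enumerate}
\item[(a)] A bidder $k\ne i$ who is active at $\bt$ is also active at $\bs$, with the same strength.
\item[(b)] A bidder $k\ne i$ who is active at $\bs$ and has $f(k)=i$ is also active at $\bt$.
\end{enumerate}
There are three ways in which $i$ can win at $\bs$.

\paragraph*{Case 1 where $i$ is the leader:} We first show that $i$ is active at $\bt$. If $q'_i=q_i$, her nominee is unchanged. Her residual omits her own signal, so $R'_i=R_i$ and she remains active. If $q'_i>q_i$, then $q'_i\ge\frac32q_i$, which also holds when $q_i=0$. Whoever her new nominee is, Lemma~\ref{lem:leader} applied at $\bs$ gives
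\[
R'_i\le V(\bt^{-i})=V(\bs^{-i})\le\tfrac{13}2\,q_i\le\tfrac{13}3\,q'_i\le\tfrac92\,q'_i.
\]
So $i$ is active at $\bt$, and her strength has not fallen. By (a), she is still the leader.

\paragraph*{Case 2 where $i$ is the nominee of a leader $k\ne i$:} By (b), $k$ is active at $\bt$. By (a), she still ranks above every other active bidder except possibly $i$. The leader at $\bt$ is therefore either $k$, whose nominee is still $i$, or $i$ herself. In both cases $i$ wins.

\paragraph*{Case 3 where no bidder is active:} By (a), no bidder other than $i$ is active at $\bt$. If $i$ is active at $\bt$, she is the leader and wins. Otherwise, the same two-way scan is used at both profiles, and she wins by Proposition~\ref{prop:scan}. $\blacksquare$

\subsection*{Proof of Theorem~\ref{thm:two}}
Each mode has at most two winners. Truthfulness follows from Proposition~\ref{prop:mono} and Lemma~\ref{lem:truth}.

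If there is a leader $k$, then her nominee wins. By \eqref{eq:round} and Lemma~\ref{lem:leader},
\[
v_{f(k)}(\bs)\ge q_k\ge V(\bs)/8.
\]

Suppose instead that no bidder is active. For every $i$, we then have
\[
p_i\le\tfrac32\,q_i<\tfrac13\,R_i\le\tfrac13\,V(\bs^{-i}),
\]
and therefore
\begin{equation}\label{eq:stable}
V(\bs)\le V(\bs^{-i})+p_i\le\tfrac43\,V(\bs^{-i}).
\end{equation}
A highest-valued bidder has value $V(\bs)=2\tau(\bs)$. By Proposition~\ref{prop:scan}, she qualifies in some direction, so the scan in that direction selects some bidder $w$. The same proposition and \eqref{eq:stable} give
\[
v_w(\bs)\ge\tfrac12\,V(\bs^{-w})\ge\tfrac38\,V(\bs).
\]
In both modes, some winner has value at least $V(\bs)/8$. The factor $16$ follows from $\OPT_2\le2V$.

It remains to count queries. One evaluation of $V$ takes $n$ value queries. Each signal $t_k$ is found by binary search in $S_k$, because strength is nondecreasing. The residuals and the scan need $O(n)$ further evaluations of $V$ and $O(n)$ other queries. Each payment is found by a binary search over the winner's reports, which is valid by monotonicity. $\blacksquare$

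\subsection*{Proof of Theorem~\ref{thm:many}}
For $m=3$, the claim follows from Theorem~\ref{thm:two} and $\OPT_3\le3V$.

Let $m\ge4$ and $k=\lfloor m/2\rfloor\ge2$. Put $\kappa=k/2$ in general and $\kappa=k-1$ for SOS valuations. Run the two-way scan with capacity $k$ and
\[
\tau=\frac{\OPT_m}{2m+\kappa}.
\]
By Proposition~\ref{prop:scan} and Lemma~\ref{lem:truth}, this auction is truthful and has at most $m$ winners. One evaluation of $\tau$ takes $n$ value queries, so the query bound follows as before. Fix a profile $\bs$.

Suppose first that some scan selects a set $B$ of $k$ bidders. By Proposition~\ref{prop:scan} and Lemma~\ref{lem:remove}, the welfare is at least
\[
\sum_{i\in B}\tau(\bs^{-i})\ge\frac{\kappa}{2m+\kappa}\,\OPT_m(\bs).
\]

Otherwise, each scan selects fewer than $k$ bidders, so every bidder who qualifies in either direction wins. By Proposition~\ref{prop:scan}, every loser has value below $2\tau(\bs)$. An optimal set contains at most $m$ losers, so the welfare is at least
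\[
\OPT_m(\bs)-2m\,\tau(\bs)=\frac{\kappa}{2m+\kappa}\,\OPT_m(\bs).
\]

The factor is therefore at most $1+2m/\kappa$, which gives both formulas. The bound $11$ holds because $m/\lfloor m/2\rfloor\le5/2$ for $m\ge4$. $\blacksquare$

\subsection*{Proof of Proposition~\ref{prop:lower}}
Take $m$ blocks of $K\ge2$ bidders each, with signals in $\{0,1\}$. Fix $\varepsilon>0$. For a bidder $i$ in block $G$, let
\[
v_i(\bs)=1+\prod_{j\in G\setminus\{i\}}s_j+\varepsilon s_i.
\]
The sum of the first two terms lies in $[1,2]$ and is therefore subadditive. The last term is additive, so Assumption~\ref{ass} holds.

Draw one bidder uniformly and independently from each block. Give the drawn bidders signal $0$ and everyone else signal $1$. The drawn bidders have value $2$ and the others have value $1+\varepsilon$, so the optimal welfare is at least $2m$.

Fix a block $G$ and the draws in the other blocks. For $i\in G$, let $x_i$ be the probability that a given truthful mechanism serves $i$ when she is drawn. Raising her signal strictly raises her value and leads to the profile in which all of $G$ has signal $1$. This profile is the same for every $i\in G$. Lemma~\ref{lem:truth} and feasibility there give $\sum_{i\in G}x_i\le m$.

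Thus the drawn bidder of each block is served with probability at most $m/K$. The expected welfare is at most $m(1+\varepsilon)+m^2/K$. For small $\varepsilon$ and large $K$, this is less than $2m/\rho$, so the factor $\rho$ fails at some profile. $\blacksquare$

\subsection*{Proof of Theorem~\ref{thm:general}}
Suppose that $\{1,2\}\notin\mathcal F$. Let $S_1=\{0,1\}$, let all other signal sets be $\{0\}$, and put
\[
v_1=1+s_1,\qquad v_2=Hs_1,\qquad v_j=0\quad\text{for }j>2.
\]
A deterministic mechanism with a finite factor must serve bidder $1$ at $s_1=0$. By Lemma~\ref{lem:truth}, it also serves her at $s_1=1$, and so it cannot serve bidder $2$ there. Its welfare is then $2$, while the optimum is at least $H$. Since $H$ is arbitrary, no finite factor can be guaranteed.

If every pair is feasible, then the outcome of the two-winner auction is always feasible. Its welfare is at least $V(\bs)/8$, and the optimum is at most $rV(\bs)$.

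For the last claim, take bidders $1,\dots,r+1$. Let a set be feasible if it has at most two members or does not contain bidder $1$. This family is downward closed, contains every pair, and has rank $r$. With the signal sets above, put $v_1=1+s_1$ and $v_j=Hs_1$ for $j>1$. As before, bidder $1$ must be served at $s_1=1$. The welfare there is at most $2+H$, while the optimum is at least $rH$. The ratio $rH/(2+H)$ tends to $r$ as $H$ grows. $\blacksquare$

\subsection*{Proof of Corollary~\ref{cor:markets}}
Consider one market $M$ and fix the reports of the set $O=N\setminus M$. For $A,B\subseteq M$, Assumption~\ref{ass} gives
\[
v_i(\bs^{A\cup B\cup O})\le v_i(\bs^{A\cup O})+v_i(\bs^{B\cup O}).
\]
So the valuations, viewed as functions of the signals in $M$, satisfy Assumption~\ref{ass}. In each market, run the auction of Theorem~\ref{thm:two} or Theorem~\ref{thm:many} on these valuations. A bidder can win only in her own market, so the combined rule is monotone and Lemma~\ref{lem:truth} applies. The optimal welfare is the sum of the markets' optima, and each market obtains at least $1/24$ of its own optimum. $\blacksquare$

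\end{document}
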